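\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Ur}{\mathbin{\overline{\mathsf{U}}}}
\newcommand{\Since}{\mathbin{\mathsf{S}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fr}{\overline{\mathsf{F}}}
\newcommand{\Gr}{\overline{\mathsf{G}}}
\newcommand{\TPTL}{\mathrm{TPTL}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOc}{\mathrm{FO}^{\mathrm{c}}}
\newcommand{\FOp}{\mathrm{FO}^{\mathrm{pw}}}
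\newcommand{\St}{\mathit{Stack}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\col}{\mathit{col}}

\title{Two Clocks and No Past:\\ Kamp's Theorem for TPTL over Dense Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timed propositional temporal logic (TPTL) extends linear temporal logic with clocks that a formula can reset and test.
Alur and Henzinger proved that, over discrete time, it is as expressive as first-order logic.
Over dense time, the known counterparts of this result rely on past modalities.
Whether TPTL needs them, and whether every additional clock makes it more expressive, have remained open.
We answer both questions negatively.
Our first and main contribution is an effective translation of the first-order logic of order and metric into TPTL with \emph{two clocks} and \emph{no past modality}.
It uses the pointwise semantics and integer constants, and it is valid on all finite and all time-divergent timed words.
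Our second contribution concerns the continuous semantics, where one clock suffices.
In particular, the two semantics of future TPTL have the same expressive power.
Our third contribution is to show that the main result is tight: in the pointwise semantics one clock is not enough, even with past modalities, and the clock hierarchy becomes strict at every level if timestamps may decrease.
\end{abstract}

\section{Introduction}\label{sec:intro}

The usual measure of the expressive power of a temporal logic is first-order logic.
Kamp~\cite{Kamp68} proved that linear temporal logic (LTL) with the modalities Until and Since expresses every first-order property of words.
Gabbay, Pnueli, Shelah and Stavi~\cite{GPSS80} showed that Until alone suffices when formulas are evaluated at the first position.
These theorems explain why a logic that only looks forward is an adequate specification language.

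Real-time specifications also constrain the delays between events.
There are two classical ways to express such constraints.
Metric temporal logic (MTL)~\cite{Koymans90} attaches intervals to the modalities.
Timed propositional temporal logic (TPTL)~\cite{AH94} lets a formula reset clocks and test them later, as a timed automaton does.
Both come with a \emph{pointwise} semantics, where formulas are evaluated at events, and a \emph{continuous} one, where they are evaluated at all instants.
Their first-order counterpart is the logic $\FO(<,+1)$ of order and metric.

Over discrete time, future TPTL is as expressive as first-order logic~\cite{AH93}.
Over dense time, this is easy to see for TPTL with Since and arbitrarily many clocks, since each clock can play the role of a variable.
That argument moves back and forth in the word, and it spends one clock per variable.
It is natural to ask whether either resource is needed.

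\subsection{Related work}

Three lines of work bear on this question.

First, many separations are known over dense time.
Bouyer, Chevalier and Markey~\cite{BCM10} proved that TPTL is strictly more expressive than MTL, and that past modalities strictly increase the power of MTL; see also~\cite{PD06,PS11}.
MTL is strictly weaker in the pointwise semantics than in the continuous one~\cite{DP07}.
Hirshfeld and Rabinovich~\cite{HR07} showed that no finite set of modalities captures $\FO(<,+1)$.
Over data words, whose values need not increase, Carapelle et al.~\cite{CFGQ14} separated TPTL with two clocks from TPTL with one.

Second, several extensions of MTL are expressively complete.
In the continuous semantics, MTL is complete over bounded time~\cite{ORW09}.
Over unbounded time, MTL with Until and Since is complete if one adds rational constants~\cite{HOW13} or counting modalities~\cite{Hunter13}.
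In the pointwise semantics, Ho, Ouaknine and Worrell~\cite{HOW19} obtained completeness with generalised Until and Since modalities and rational constants; Ho and Madnani~\cite{HM23} give another complete logic.
All these results on unbounded time use past modalities.
The Kamp-like theorems of~\cite{KMP18} do concern future logics, but they characterise proper fragments of the predicate logic.

Third, the predicate logic itself is robust.
Three variables suffice for it~\cite{AHRW15,Fortin19}; this does not bound the number of clocks of a future formula, because a variable can be requantified at an earlier position.
Holla, Deka and D'Souza~\cite{HDD21} proved that its pointwise and continuous interpretations coincide.
They deduced that the two semantics of TPTL \emph{with Since} coincide.

As far as we know, three questions are left open by this literature: whether Since adds expressive power to TPTL, whether the hierarchy given by the number of clocks is infinite, and whether the two semantics differ for future TPTL.

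\subsection{Contributions}

We settle all three questions.

\subsubsection*{Expressive completeness with two clocks}
We translate every sentence of $\FO(<,+1)$ into a TPTL formula with two clocks and without Since, in the pointwise semantics (Theorems~\ref{thm:main} and~\ref{thm:weak}).
Hence Since can be eliminated, and the clock hierarchy collapses to its second level.

Our starting point is an idea that Andr\'e, D\'epernet and Lefaucheux~\cite{ADL26} use to decide opacity against an attacker limited to $N$ observations.
They replace a timed word by an untimed \emph{ticked word}, which records the integer parts of the timestamps and the order of their fractional parts.
This is all that a timed automaton can see, so a timed question becomes an untimed one.
Their automaton produces the ticked word with one clock per observation, which is why they bound the number of observations.

We bound the number of \emph{ticks} instead, by working in a window of bounded duration.
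The ticked word can then be laid out as a stack of unit intervals, as in~\cite{ORW09}.
Since the window may contain any number of events, we cannot afford a clock for each.
We show that two clocks are nevertheless enough to evaluate any first-order property of the order of the fractional parts (Lemma~\ref{lem:cell}).
The events of one time unit cut it into cells, two clocks hold the ends of a cell, and the content of that cell one time unit later is examined recursively.

Bracketing an instant between two consecutive events is a familiar device for particular languages; see for instance~\cite{CLP20}.
The recursion over cells, and its use to eliminate the past over unbounded time, are the new ingredients.
The reduction to bounded windows (Lemma~\ref{lem:local}) is a variant of the normal forms of~\cite{HOW13,Fortin19}, and we give a direct proof.

\subsubsection*{The continuous semantics}
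In the continuous semantics, future formulas with one clock are already expressively complete (Theorem~\ref{thm:cont}).
Thus the two semantics of future TPTL define the same languages, unlike those of MTL.

\subsubsection*{Limits of the collapse}
In the pointwise semantics, one clock is not enough, even with Since and rational constants (Theorem~\ref{thm:one}).
If timestamps may decrease, then $k+1$ clocks are more expressive than $k$ clocks for every $k$ (Proposition~\ref{prop:data}).

\subsection{Outline}
Section~\ref{sec:prelim} introduces the logics and two classical tools.
Section~\ref{sec:problems} states the problems and the main theorem.
Section~\ref{sec:local} reduces first-order logic to properties of bounded windows, and Section~\ref{sec:cells} expresses these with two clocks.
Section~\ref{sec:complete} proves the completeness theorems, and Section~\ref{sec:limits} the separations.
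Section~\ref{sec:concl} gives perspectives.

\section{Preliminaries}\label{sec:prelim}

We fix a finite alphabet $\Sigma$ and let $\Sigma_\bot=\Sigma\uplus\{\bot\}$, where $\bot$ is called \emph{blank}.
The symbol $\sim$ ranges over $\{<,\le,=,\ge,>\}$.

\subsection{Timed Words and Signals}

A \emph{timed word} is a non-empty, finite or infinite sequence $w=(a_0,t_0)(a_1,t_1)\cdots$ with $a_i\in\Sigma$ and real timestamps $0=t_0\le t_1\le\cdots$.
If it is infinite, we require $t_i\to\infty$.
It is \emph{strict} if its timestamps are pairwise distinct.
Timed words are assumed to be strict until Section~\ref{sec:simul}, where we lift this assumption.

A \emph{signal} is a function $f\colon\R\to\Sigma_\bot$, and an \emph{event} of $f$ is a time $t$ with $f(t)\ne\bot$.
The signal $f_w$ of $w$ maps each $t_i$ to $a_i$ and is blank elsewhere.
For a position $p$, the signal $f_{w,p}$ agrees with $f_w$ on $[t_p,\infty)$ and is blank before $t_p$.

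\subsection{Timed Propositional Temporal Logic}

\begin{defi}[TPTL~\cite{AH94}]
The formulas of $\TPTL^{\mathsf S}$ are given by
\[\varphi::=a\mid x\sim c\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\U\varphi\mid\varphi\Since\varphi\mid x.\varphi,\]
where $a\in\Sigma$, $x$ is a clock and $c\in\Z$.
The \emph{future} fragment $\TPTL$ forbids $\mathsf S$.
A subscript $k$ means that at most $k$ clock names are used.
A formula is \emph{closed} if every guard $x\sim c$ is in the scope of a reset of $x$.
\end{defi}

A valuation $\nu$ maps each clock to the time of its last reset.
The \emph{pointwise semantics} is defined at positions $i$ of $w$:
\[
\begin{array}{lcl}
w,i,\nu\models a&\text{iff}&a_i=a;\\
w,i,\nu\models x\sim c&\text{iff}&t_i-\nu(x)\sim c;\\
w,i,\nu\models x.\varphi&\text{iff}&w,i,\nu[x\mapsto t_i]\models\varphi;\\
w,i,\nu\models\varphi\U\psi&\text{iff}&\text{some $j>i$ satisfies $\psi$ and all $k$ with $i<k<j$ satisfy $\varphi$ (under $\nu$).}
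\end{array}
\]
The modality $\mathsf S$ is symmetric to $\mathsf U$.
The \emph{continuous semantics} is obtained by replacing positions with times $t\ge0$; the letter $a$ holds at $t$ if $f_w(t)=a$.
The language of a closed formula consists of the timed words that satisfy it at position $0$, or at time $0$ in the continuous semantics.

We use the abbreviations $\X\varphi=\mathit{false}\U\varphi$, $\F\varphi=\mathit{true}\U\varphi$ and $\ev=\bigvee_{a\in\Sigma}a$.
The reflexive modalities are $\varphi\Ur\psi=\psi\vee(\varphi\wedge(\varphi\U\psi))$, $\Fr\varphi=\varphi\vee\F\varphi$ and $\Gr\varphi=\neg\Fr\neg\varphi$.
A reset only affects its own subformula, so a clock name can be reused.

\subsection{First-Order Logic of Order and Metric}

We distinguish two versions of $\FO(<,+1)$.
In $\FOc$, variables range over $\R$, and the atoms are $a(z)$ and $z\sim z'+c$ with $c\in\Z$.
Formulas are evaluated on signals, and on a timed word $w$ through $f_w$.
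In $\FOp$, variables range over positions, and the atoms are $a(i)$, $i<j$ and $t_i\sim t_j+c$.

On strict words, $\FOp$ is the fragment of $\FOc$ whose quantifiers are relativised to events.
Writing out the semantics translates $\TPTL^{\mathsf S}$ into $\FOp$ in the pointwise case, and into $\FOc$ in the continuous case; time $0$ is definable as the first event.

\subsection{Chains}

A \emph{chain} is a linear order whose elements are labelled by letters of a finite alphabet.
We write $\FO[<]$ for first-order logic over chains, $C+C'$ for the concatenation of two chains, and $\sum_{i\in I}C_i$ for the ordered sum along a linear order $I$.
We use the first-order version of the composition method~\cite{FV59,Shelah75,Rab07}, and recall its proof.

\begin{fact}[Composition]\label{fact:comp}
Given an $\FO[<]$ sentence $\psi$, one can compute $\FO[<]$ sentences $\theta_1,\dots,\theta_m$ and $\psi^*$ such that $\sum_{i\in I}C_i\models\psi$ if and only if $\psi^*$ holds in $I$ when each $i$ is labelled by $\{l\mid C_i\models\theta_l\}$.
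The same holds if $I$ carries further relations, which $\psi^*$ may use and which $\psi$ may apply to the indices of the summands containing its variables.
\end{fact}

\begin{proof}
Consider a formula with free variables, and a partition that says which of them lie in the same summand.
We show by induction that it is equivalent to a Boolean combination of formulas of two kinds: formulas over $I$ about the indices of the classes, with unary predicates of the form ``$C_i\models\theta$''; and formulas about one class inside its summand.
Atoms and Boolean connectives are immediate.

For $\exists z$, distinguish cases according to the class of $z$, and use a disjunctive normal form.
Each disjunct is the conjunction of one formula over $I$ and one formula for each class.
If $z$ joins an existing class, the quantifier moves into the formula of that class.
If $z$ forms a new class, with formula $\theta(z)$, we quantify instead over a new index whose summand satisfies $\exists z\,\theta$.
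\end{proof}

Two special cases will be used often.
For a fixed finite $I$, the statement $\sum_iC_i\models\psi$ is a Boolean combination of statements $C_i\models\theta$.
Next, write $\theta^{(u,v)}$ for the sentence $\theta$ relativised to the open interval $(u,v)$.
By cutting a chain at the free variables, we obtain:
\begin{equation}\label{eq:cut}
\parbox{.86\textwidth}{\emph{every $\FO[<]$ formula is effectively equivalent to a Boolean combination of atoms and of formulas $\theta^{(u,v)}$, where $u$ and $v$ are free variables or $\pm\infty$.}}
\end{equation}

\begin{fact}[\cite{Kamp68,GPSS80}; see~\cite{DG08}]\label{fact:kamp}
Given an $\FO[<]$ sentence, one can compute an LTL formula, whose only modality is the strict $\mathsf U$, that holds at the first position of exactly those non-empty finite or infinite words that satisfy the sentence.
\end{fact}

Finally, consider a real interval with more than one point, all of whose points carry the same given label.
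Up to isomorphism, this chain depends only on whether it has a least and a greatest element.
Its first-order theory is decidable, being that of a dense linear order.

\section{Expressiveness Problems for TPTL}\label{sec:problems}

The central question is the following.

\medskip
\noindent\fbox{\parbox{.96\textwidth}{\textbf{Expressive completeness of future TPTL:}\\
Is every language definable in $\FO(<,+1)$ also definable in $\TPTL$, in the pointwise semantics? If so, is there a bound on the number of clocks required?}}
\medskip

The difficulty is visible on a small example.

\begin{exa}\label{exa:past}
Consider the property ``every $b$ occurs exactly one time unit after an $a$''.
With Since it reads $\Gr\big(b\to x.(\mathit{true}\Since(a\wedge x=-1))\big)$.
A future formula must rule out a $b$ at time $t+1$ whenever nothing happens at time $t$, but it cannot reset a clock at such a time $t$.
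It can, however, reset one clock at the event before $t$ and another at the event after $t$.
The property is thus expressed by
\[\neg x.\Fr(b\wedge x<1)\ \wedge\ \Gr\Big(\big(a\vee\neg x.\F(b\wedge x=1)\big)\wedge\neg x.\X\,y.\Fr(b\wedge x>1\wedge y<1)\Big).\]
\end{exa}

We prove that two clocks suffice in general.

\begin{thm}\label{thm:main}
Given an $\FOc$ sentence, one can compute a closed $\TPTL_2$ formula that defines the same set of strict timed words in the pointwise semantics.
\end{thm}

Table~\ref{tab:summary} places this theorem among our other results.

\begin{table}[h]
\centering
\caption{Is the fragment as expressive as $\FO(<,+1)$?}\label{tab:summary}
\smallskip
\begin{tabular}{|l|c|c|}
\hline
\textbf{Fragment}&\textbf{One clock}&\textbf{Two clocks or more}\\\hline
pointwise, future&no (Theorem~\ref{thm:one})&yes (Theorems~\ref{thm:main} and~\ref{thm:weak})\\\hline
pointwise, with Since&no (Theorem~\ref{thm:one})&yes (Theorems~\ref{thm:main} and~\ref{thm:weak})\\\hline
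continuous, future or with Since&yes (Theorem~\ref{thm:cont})&yes (Theorem~\ref{thm:cont})\\\hline
\end{tabular}
\end{table}

\section{Reduction to Local Predicates}\label{sec:local}

In this section, we show that the metric is only needed inside windows of bounded duration.
All equivalences hold over arbitrary signals.

\begin{defi}[Local predicate]
A \emph{local predicate} of radius $R\ge1$, with $R\in\N$, is an $\FOc$ formula $\lambda(z)$ with one free variable, all of whose quantifiers are relativised to $(z-R,z+R)$.
\end{defi}

The truth of $\lambda(t)$ depends only on the restriction of the signal to $(t-R,t+R)$.
If all quantifiers of a formula $\lambda(z)$ are confined to within a known distance of $z$, we regard it as local, since the missing relativisations are redundant.
In particular, the radius can always be increased, and the shift $z\mapsto\lambda(z+c)$ of a local predicate is local for every $c\in\Z$.

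\begin{defi}[Order formula]
An \emph{order formula} is a first-order formula over $\R$ whose atoms are $z<z'$, $z=z'$ and $\lambda(z)$, with $\lambda$ a local predicate.
\end{defi}

An order formula using a finite set $\Lambda$ of local predicates is an $\FO[<]$ formula over the chain $\R$ in which $t$ is labelled by $\{\lambda\in\Lambda\mid\lambda(t)\}$.

\begin{lem}\label{lem:local}
Every $\FOc$ sentence is effectively equivalent to an order sentence.
\end{lem}

\begin{proof}
A \emph{term} is an expression $z+c$ with $z$ a variable and $c\in\Z$.
We prove by induction that every $\FOc$ formula is equivalent to $\psi(s_1,\dots,s_m)$, where $\psi$ is an order formula and the $s_l$ are terms over the free variables.
This is clear for atoms and Boolean connectives.

Consider $\exists z\,\psi(s_1,\dots,s_m)$.
By~\eqref{eq:cut}, the formula $\psi(s_1,\dots,s_m)$ is a Boolean combination of formulas $\lambda(s)$, $s\sim s'$ and $\theta^{(s,s')}$, where $s$ and $s'$ are terms, or possibly $\pm\infty$ in the last case.
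We rewrite each of those that involve $z$, so that $z$ only occurs without a shift.
\begin{itemize}
\item The formulas $\lambda(z+c)$, $z+c\sim z+d$ and $\theta^{(z+c,z+d)}$ are local predicates of $z$.
For the last one, the quantifiers of $\theta$ stay within a bounded distance of $z$, and those of its local predicates stay within a bounded distance of these.
\item Otherwise, one argument is $z+c$ and the other one, $s$, does not involve $z$.
The comparison $z+c\sim s$ is equivalent to $z\sim s-c$.
Let $\theta_c$ be obtained from $\theta$ by replacing each predicate $\lambda(\cdot)$ with $\lambda(\cdot+c)$.
Translation by $c$ is an order isomorphism, so $\theta^{(z+c,s)}$ is equivalent to $\theta_c^{(z,s-c)}$, and $\theta^{(s,z+c)}$ is equivalent to $\theta_c^{(s-c,z)}$.
Here $\pm\infty-c=\pm\infty$.
\end{itemize}
The result is an order formula applied to $z$ and to terms that do not involve $z$.
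Quantifying over $z$ gives the required form.
\end{proof}

\section{Local Predicates with Two Clocks}\label{sec:cells}

We first turn a local predicate into an untimed property (Section~\ref{sec:stack}).
We then evaluate such properties with two clocks (Section~\ref{sec:rec}).

\subsection{Stacks}\label{sec:stack}

\begin{defi}[Stack]
Let $f$ be a signal and $n\in\N$.
The \emph{column} of height $n$ at time $s$ is $(f(s),f(s+1),\dots,f(s+n-1))\in\Sigma_\bot^n$.
For an interval $J$ of length at most $1$, the chain $\St_n(J)$ has domain $J$, and each $s\in J$ is labelled by its column.
\end{defi}

\begin{exa}
For $w=(a,0)(a,0.6)(b,1.2)(b,1.6)(a,1.9)$, the non-blank columns of $\St_2([0,1))$ are $(a,\bot)$, $(\bot,b)$, $(a,b)$ and $(\bot,a)$, at times $0$, $0.2$, $0.6$ and $0.9$.
The place of an event within its column is its number of ticks, and the order of the columns is the order of the fractional parts.
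This is the information held by the ticked word of~\cite{ADL26}.
\end{exa}

The next lemma says that this information determines local predicates, in a first-order way.
Its proof is the stacking argument of~\cite{ORW09}.

\begin{lem}\label{lem:stack}
Given a local predicate $\lambda$ of radius $R$, one can compute an $\FO[<]$ sentence $\psi$ such that, for every $t\in\R$ and every signal $f$ that is blank before $t$,
\[f\models\lambda(t)\iff\St_R([t,t+1))\models\psi.\]
\end{lem}

\begin{proof}
Every point of $[t-R,t+R)$ is uniquely of the form $s+j$, with $s\in[t,t+1)$ and $j$ an integer such that $-R\le j<R$.
Replace each existential quantifier of $\lambda$ by a disjunction over $j$ and a quantifier over $s$.
The free variable corresponds to $j=0$ and to the least element of the chain.

We have $s+j<s'+j'+c$ if and only if either $j<j'+c$, or $j=j'+c$ and $s<s'$.
The other comparisons are Boolean combinations of these.
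The atom $a(s+j)$ is false if $j<0$, and is read from the column of $s$ otherwise.
\end{proof}

Columns are easy to read with one clock.
For $j\ge1$ and $b\in\Sigma$, set
\[\mathit{at}_0(b)=b,\quad\mathit{at}_0(\bot)=\neg\ev,\quad\mathit{at}_j(b)=x.\F(x=j\wedge b),\quad\mathit{at}_j(\bot)=\neg x.\F(x=j\wedge\ev).\]
For $\gamma=(b_0,\dots,b_{n-1})$, let $\col[\gamma]=\bigwedge_{j<n}\mathit{at}_j(b_j)$.
In both semantics, this closed formula states that the column of $f_w$ at the current time is $\gamma$.

\subsection{Recursion over Cells}\label{sec:rec}

In the pointwise semantics, a formula cannot visit the columns of a stack in order, because a column whose first entry is blank does not correspond to a position.
We let the formula visit only the columns whose first entry is an event.
The intervals between them, which we call \emph{cells}, are handled recursively.
Throughout this subsection the semantics is pointwise, and stacks are those of $f_w$.

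\begin{defi}[Presented interval]
Let $c,d\in\N$.
A triple $(w,i,\nu)$ \emph{presents} the open interval $J=(u,v)$ \emph{with offsets} $(c,d)$ if
\[u=\nu(x)+c,\qquad v=\nu(y)+d,\qquad 0<v-u\le1,\qquad t_i\le u.\]
\end{defi}

The last condition ensures that all events of $J$ are still to come.

\begin{lem}\label{lem:cell}
Given $n,c,d\in\N$ and an $\FO[<]$ sentence $\psi$ over $\Sigma_\bot^n$, one can compute a future formula $\Phi_n[\psi,c,d]$ with clocks $x,y$ such that, whenever $(w,i,\nu)$ presents $J$ with offsets $(c,d)$,
\[w,i,\nu\models\Phi_n[\psi,c,d]\iff\St_n(J)\models\psi.\]
\end{lem}

\begin{proof}
We proceed by induction on $n$, for all $\psi$, $c$ and $d$ at once.
The chain $\St_0(J)$ is an open interval with a constant label, so $\Phi_0[\psi,c,d]$ can be taken to be $\mathit{true}$ or $\mathit{false}$.

Let $n\ge1$.
For a sentence $\theta$ over $\Sigma_\bot^n$, let $\theta^-$ be the sentence over $\Sigma_\bot^{n-1}$ obtained by fixing the first entry of every column to $\bot$.
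If an interval $I$ contains no event, then
\begin{equation}\label{eq:peel}
\St_n(I)\models\theta\iff\St_{n-1}(I+1)\models\theta^-.
\end{equation}
We abbreviate $\Phi_{n-1}[\theta^-,c',d']$ to $\Psi[\theta,c',d']$.

Let $(w,i,\nu)$ present $J=(u,v)$ with offsets $(c,d)$, and let $\mathit{in}$ be the formula $x>c\wedge y<d$.
Under $\nu$, it holds at the positions whose timestamp is in $J$.
These positions are consecutive, finite in number, and all after $i$.

\paragraph{No event in $J$.}
This case is detected at $i$ by $\neg\F\,\mathit{in}$.
The triple $(w,i,\nu)$ presents $J+1$ with offsets $(c+1,d+1)$.
By~\eqref{eq:peel}, the formula $\Psi[\psi,c+1,d+1]$ has the required truth value.

\paragraph{The cells.}
Assume from now on that the positions in $J$ are $e,e+1,\dots,e'$.
The cells are
\[J_{\mathrm{head}}=(u,t_e),\qquad J_k=(t_k,t_{k+1})\ \text{ for }e\le k<e',\qquad J_{e'}=(t_{e'},v).\]
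Each is non-empty, has length at most $1$, and contains no event.
For a sentence $\theta$, define
\begin{align*}
\mathit{head}[\theta]&=y.\Psi[\theta,c+1,1],\\
\mathit{cell}[\theta]&=\big(\X(y<d)\wedge x.\X\,y.\Psi[\theta,1,1]\big)\vee\big(\neg\X(y<d)\wedge x.\Psi[\theta,1,d+1]\big).
\end{align*}
We claim that, under $\nu$, the formula $\mathit{head}[\theta]$ holds at $e$ if and only if $\St_n(J_{\mathrm{head}})\models\theta$, and that $\mathit{cell}[\theta]$ holds at $k\in\{e,\dots,e'\}$ if and only if $\St_n(J_k)\models\theta$.

Note that $\X(y<d)$ holds at such a $k$ exactly when $k<e'$.
By~\eqref{eq:peel} and the induction hypothesis, it suffices to check that each occurrence of $\Psi$ is evaluated at a triple that presents the relevant cell shifted by $1$.
\begin{itemize}
\item In $\mathit{head}[\theta]$, the clock $y$ is reset at $t_e$.
The offsets $(c+1,1)$ give the interval $(u+1,t_e+1)$.
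The current time satisfies $t_e<v\le u+1$.
\item In $\mathit{cell}[\theta]$ with $k<e'$, the clocks $x$ and $y$ are reset at $t_k$ and $t_{k+1}$.
The offsets $(1,1)$ give $(t_k+1,t_{k+1}+1)$.
The current time satisfies $t_{k+1}\le t_k+1$, as both events lie in $J$.
\item In $\mathit{cell}[\theta]$ with $k=e'$, only $x$ is reset, at $t_k$.
The offsets $(1,d+1)$ give $(t_k+1,v+1)$, and the current time is $t_k$.
\end{itemize}
This proves the claim.

\paragraph{Assembling the cells.}
Let $C_k=\St_n(\{t_k\}\cup J_k)$, which is a single column followed by $\St_n(J_k)$.
By Fact~\ref{fact:comp}, for every sentence $\theta$ there is a Boolean combination $\mathit{block}[\theta]$ of formulas $\col[\gamma]$ and $\mathit{cell}[\theta']$ that holds at $k$ under $\nu$ if and only if $C_k\models\theta$.

By Facts~\ref{fact:comp} and~\ref{fact:kamp}, a statement $\sum_{k=e}^{e'}C_k\models\theta$ is equivalent to an LTL formula on the finite word $e,\dots,e'$, whose propositions have the form ``$C_k\models\theta'$''.
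In this LTL formula, first replace each $\alpha\U\beta$ by $\alpha\U(y<d\wedge\beta)$, and then replace each proposition by the corresponding $\mathit{block}[\theta']$.
The LTL formula itself resets no clock.
Hence every added guard $y<d$ and every $\mathit{block}[\theta']$ is evaluated under $\nu$, and the added guards confine the modalities to the positions up to $e'$.
The resulting formula therefore holds at $e$ under $\nu$ if and only if $\sum_kC_k\models\theta$.

Finally, $\St_n(J)=\St_n(J_{\mathrm{head}})+\sum_kC_k$.
By Fact~\ref{fact:comp}, some Boolean combination $\chi$ of the formulas just built and of formulas $\mathit{head}[\theta]$ holds at $e$ under $\nu$ if and only if $\St_n(J)\models\psi$.
The construction of $\chi$ depends only on $n$, $\psi$, $c$ and $d$.
We conclude by setting
\[\Phi_n[\psi,c,d]=\big(\neg\F\,\mathit{in}\wedge\Psi[\psi,c+1,d+1]\big)\vee\big(\neg\mathit{in}\U(\mathit{in}\wedge\chi)\big).\qedhere\]
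\end{proof}

\begin{cor}\label{cor:local}
Given a local predicate $\lambda$, one can compute a closed $\TPTL_2$ formula $\langle\lambda\rangle$ that holds at a position $p$ of $w$ if and only if $f_{w,p}\models\lambda(t_p)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:stack} to $f_{w,p}$ and $t_p$.
The chain $\St_R([t_p,t_p+1))$ is the same for $f_{w,p}$ and for $f_w$.
It consists of the column at $t_p$ followed by $\St_R((t_p,t_p+1))$.
By Fact~\ref{fact:comp} and Lemma~\ref{lem:cell}, we can take for $\langle\lambda\rangle$ a Boolean combination of formulas $\col[\gamma]$ and $x.y.\Phi_R[\theta,0,1]$.
\end{proof}

\section{Expressive Completeness}\label{sec:complete}

We now prove the main theorem (Section~\ref{sec:pw}).
We then adapt it to the continuous semantics (Section~\ref{sec:cont}) and to simultaneous events (Section~\ref{sec:simul}).

\subsection{The Pointwise Semantics}\label{sec:pw}

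Two obstacles remain.
Local predicates look into the past, and order sentences quantify over times at which no event occurs.
We remove the first by evaluating the predicates ahead of time, and the second by cutting the time line at the events.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}, we may start from an order sentence $\psi$.
Let $\Lambda$ be its set of local predicates, let $R$ be a common radius for them, and let $D=2R$.
Given a timed word $w$, define
\[h(t)=\{\lambda\in\Lambda\mid f_w\models\lambda(t+R)\}\qquad(t\in\R).\]
For an interval $I$, let $H(I)$ be the chain $I$ labelled by $h$.
Translation by $R$ is an order isomorphism of $\R$, so $w\models\psi$ if and only if $H(\R)\models\psi$.

The label $h(t)$ depends only on the restriction of $f_w$ to $(t,t+D)$.
If this interval contains no event, then $h(t)$ is a fixed label $h_\bot$, which can be computed by applying Lemma~\ref{lem:stack} to the blank signal.

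\paragraph{Just before an event.}
For an $\FO[<]$ sentence $\theta$, the statement ``$H((z-D,z))\models\theta$'' is a local predicate $\lambda_\theta(z)$.
It depends only on the signal after $z-D$.
Let $\mathit{pre}[\theta]=\langle\lambda_\theta\rangle$, as given by Corollary~\ref{cor:local}.
If $w$ has no event in $(t_q-D,t_q)$, then $f_w$ and $f_{w,q}$ agree after $t_q-D$.
In that case,
\begin{equation}\label{eq:pre}
\mathit{pre}[\theta]\text{ holds at }q\iff H((t_q-D,t_q))\models\theta.
\end{equation}

\paragraph{Between two events.}
Let $I_p=[t_p,t_{p+1})$, and let $I_p=[t_p,\infty)$ if $p$ is the last position.
For every sentence $\theta$, we build a closed formula $\mathit{piece}[\theta]$ that holds at $p$ if and only if $H(I_p)\models\theta$.
There are three cases, which are recognised by $\neg\X\,\mathit{true}$, by $x.\X(x\le D)$ and by $x.\X(x>D)$.
\begin{enumerate}
\item \emph{The position $p$ is the last one.}
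Then $H(I_p)$ has the constant label $h_\bot$, and the truth value of $\theta$ is a computable constant.
\item \emph{We have $t_{p+1}-t_p\le D$.}
Consider the statement ``there is a first event $z'$ in $(z,z+D]$, and $H([z,z'))\models\theta$''.
It is a local predicate $\mu(z)$, and it depends only on the signal after $z$.
Hence $\langle\mu\rangle$ has the required truth value at $p$.
\item \emph{We have $t_{p+1}-t_p>D$.}
Then $H(I_p)=H([t_p,t_{p+1}-D])+H((t_{p+1}-D,t_{p+1}))$.
The first summand is a closed interval with more than one point, and has the constant label $h_\bot$.
By Fact~\ref{fact:comp} and~\eqref{eq:pre}, a Boolean combination of formulas $\X\,\mathit{pre}[\theta']$ has the required truth value.
\end{enumerate}

\paragraph{The whole line.}
Since $w$ is finite or its timestamps diverge, the intervals $I_p$ partition $[0,\infty)$.
Therefore
\[H(\R)=H((-\infty,-D])+H((-D,0))+\sum_pH(I_p).\]
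By Fact~\ref{fact:comp}, the statement $H(\R)\models\psi$ is a Boolean combination of statements about these three summands.
The first summand has the constant label $h_\bot$, so statements about it are computable constants.
By~\eqref{eq:pre}, statements about the second are expressed by formulas $\mathit{pre}[\theta]$ at position $0$.
By Facts~\ref{fact:comp} and~\ref{fact:kamp}, a statement about the third is expressed at position $0$ by an LTL formula whose propositions are formulas $\mathit{piece}[\theta]$.

All these formulas are closed, have no Since, and use only the clocks $x$ and $y$.
\end{proof}

\subsection{The Continuous Semantics}\label{sec:cont}

The second clock was only needed in Lemma~\ref{lem:cell}.
In the continuous semantics, a formula can visit every column directly.

\begin{thm}\label{thm:cont}
Given an $\FOc$ sentence, one can compute a closed $\TPTL_1$ formula that defines the same set of strict timed words in the continuous semantics.
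\end{thm}

\begin{proof}
We first give a one-clock version of Corollary~\ref{cor:local}.
Let $s_0=t_p<s_1<\dots<s_m$ be the finitely many times in $[t_p,t_p+1)$ whose column of height $R$ is not entirely blank, and let $s_{m+1}=t_p+1$.
The chain $\St_R([t_p,t_p+1))$ is the sum of the chains $\St_R([s_k,s_{k+1}))$.
Each of them is the column at $s_k$ followed by a blank open interval, so that column effectively determines its theory.

By Lemma~\ref{lem:stack} and Facts~\ref{fact:comp} and~\ref{fact:kamp}, the statement $f_{w,p}\models\lambda(t_p)$ is thus equivalent to an LTL formula on the word of the columns at $s_0,\dots,s_m$.
Let $\mathit{nb}=\neg\col[\bot,\dots,\bot]$.
In that LTL formula, replace each $\alpha\U\beta$ by $(\mathit{nb}\to\alpha)\U(\mathit{nb}\wedge x<1\wedge\beta)$, replace each letter $\gamma$ by $\col[\gamma]$, and prefix the result with a reset of $x$.
This gives a closed one-clock formula that holds at time $t_p$ if and only if $f_{w,p}\models\lambda(t_p)$.

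Now take the formula built in the proof of Theorem~\ref{thm:main}.
Outside its subformulas $\langle\lambda\rangle$, it uses only the clock $x$.
In that outer part, replace each $\alpha\U\beta$ by $(\ev\to\alpha)\U(\ev\wedge\beta)$, which reproduces the pointwise semantics.
Then replace each $\langle\lambda\rangle$ by its one-clock version.
\end{proof}

\begin{cor}\label{cor:all}
Over strict timed words, the following logics define the same languages, with effective translations between them:
\begin{enumerate}
\item $\FOp$ and $\FOc$;
\item $\TPTL_2$, $\TPTL$ and $\TPTL^{\mathsf S}$ in the pointwise semantics;
\item $\TPTL_1$, $\TPTL$ and $\TPTL^{\mathsf S}$ in the continuous semantics.
\end{enumerate}
\end{cor}

\begin{proof}
Each of these logics translates into $\FOc$.
By Theorems~\ref{thm:main} and~\ref{thm:cont}, $\FOc$ translates into pointwise $\TPTL_2$ and into continuous $\TPTL_1$.
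Each logic in the list effectively contains one of these two.
\end{proof}

\subsection{Simultaneous Events}\label{sec:simul}

We now allow several events to share a timestamp.

\begin{thm}\label{thm:weak}
Given an $\FOp$ sentence, one can compute a closed $\TPTL_2$ formula that defines the same set of timed words, strict or not, in the pointwise semantics.
\end{thm}

\begin{proof}
A \emph{group} of $w$ is a maximal set of positions with the same timestamp.
Groups are finite, and $w$ is their ordered sum.
The metric atoms depend only on the groups of their arguments.
By Fact~\ref{fact:comp}, the given sentence is therefore equivalent to an $\FOp$ sentence about the strict timed word $\widehat w$ that has one event per group, labelled by those of some $\FO[<]$ sentences $\theta_1,\dots,\theta_m$ that the group satisfies.
Theorem~\ref{thm:main} gives an equivalent $\TPTL_2$ formula over $\widehat w$.

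We translate each of its subformulas $\alpha$ into a formula $\alpha^\flat$ that has the same truth value at the first position of the corresponding group of $w$, under every valuation.
\begin{itemize}
\item A letter is a Boolean combination of the $\theta_l$.
To express $\theta_l$, take the LTL formula given by Fact~\ref{fact:kamp}, replace each $\alpha\U\beta$ by $\alpha\U(x=0\wedge\beta)$, and prefix the result with a reset of $x$.
\item The translation commutes with resets and Boolean connectives, and leaves guards unchanged.
\item The closed formula $\mathit{last}=\neg x.\X(x=0)$ holds exactly at the last position of each group. We set
\[(\alpha\U\beta)^\flat=\neg\mathit{last}\Ur\Big(\mathit{last}\wedge\big((\mathit{last}\to\X\alpha^\flat)\Ur(\mathit{last}\wedge\X\beta^\flat)\big)\Big).\]
This formula moves to the end of the current group.
It then requires $\beta^\flat$ at the start of some later group, and $\alpha^\flat$ at the start of every group strictly in between.
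\end{itemize}
No new clock is introduced.
\end{proof}

\begin{rem}
The truth of a closed future formula at a position depends only on the suffix from that position, up to a translation of time.
Hence every closed $\TPTL$ formula is equivalent to a two-clock formula at \emph{all} positions, and may be replaced by it inside a larger formula.
\end{rem}

\section{Limits of the Collapse}\label{sec:limits}

We show that Theorem~\ref{thm:main} needs both its second clock (Section~\ref{sec:one}) and the monotonicity of time (Section~\ref{sec:data}).
We then comment on the cost of the translation (Section~\ref{sec:cost}).
The semantics is pointwise throughout.

\subsection{Formulas with a Single Clock}\label{sec:one}

One clock cannot tell how the fractional parts of two long bursts of events are interleaved.
Interleavings of this kind are also behind the inexpressibility results of~\cite{HOW19} for extensions of MTL.

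\begin{thm}\label{thm:one}
No closed $\TPTL^{\mathsf S}_1$ formula, even with rational constants, is equivalent to
\[\varphi_{\mathrm{alt}}=\Gr\big((a\wedge\X a)\to x.\X\,y.\F(b\wedge x>1\wedge y<1)\big).\]
This already holds over finite strict timed words.
\end{thm}

\begin{proof}
Fix a finite set $C$ of rational constants.
For $n\ge4$, let $m=\lfloor n/2\rfloor$.
Choose $\delta>0$ such that $2n\delta<1/4$ and no element of $C\setminus\{-1,0,1\}$ is within $2n\delta$ of $-1$, $0$ or $1$.

The word $w_n$ consists of two \emph{bursts}: positions $A_0,\dots,A_n$ labelled $a$, with $A_l$ at time $2l\delta$, and positions $B_0,\dots,B_{n-1}$ labelled $b$, with $B_l$ at time $1+(2l+1)\delta$.
The word $w'_n$ is obtained by postponing $B_m$ by $3\delta/2$, which does not change the order of the positions.
Then $w_n$ satisfies $\varphi_{\mathrm{alt}}$, whereas $w'_n$ violates it at $A_m$.

Suppose that the clock is reset at a position $i$.
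Within the burst of $i$, the truth of the guards at a position depends only on whether that position is before, equal to, or after $i$.
Within the other burst, it depends only on the side of the \emph{cut} of $i$, which is the place where the distance to $i$ crosses $1$; this distance is never equal to $1$.
In $w_n$, the cut of $A_l$ comes after $l$ letters $b$, and the cut of $B_l$ comes after $l+1$ letters $a$.
The cuts are the same in $w'_n$, except that those of $A_{m+1}$ and $B_m$ move by one position.

Call a position \emph{$K$-central} if its burst has at least $K$ positions on each side of it.
We claim that, for every one-clock formula $x.\psi$ with constants in $C$, there is $K$ such that, for all $n\ge2K+4$:
\begin{enumerate}
\item $x.\psi$ has the same truth value in $w_n$ and in $w'_n$ at every position;
\item this value is constant on the $K$-central positions of each burst.
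\end{enumerate}
The theorem follows from item~1, since every closed formula $\varphi$ is equivalent to $x.\varphi$.

We prove the claim by induction on the length of $\psi$.
The subformulas of $\psi$ of the form $x.\psi'$ are closed, since there is only one clock.
Let $K$ work for all of them.
Given a position $i$, label each position by its letter, by the truth values of these subformulas, by the truth values of the guards when the clock is reset at $i$, and by whether it is $i$.
The truth of $x.\psi$ at $i$ is an $\FO[<]$ property of this untimed word.
Hence there is $N$, depending only on $\psi$, such that this property is unaffected when a run of at least $N$ identical labels is replaced by another run of at least $N$ copies of that label.

Let $K'=K+N+3$ and $n\ge2K'+4$, and suppose that $i$ is $K'$-central.
In either word, the burst of $i$ is labelled by $K$ initial labels, a run, the label of $i$, a run, and $K$ final labels.
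The other burst is labelled by $K$ initial labels, two runs that meet at the cut, and $K$ final labels.
All four runs have length at least $N$.
By the induction hypothesis, only their lengths depend on the choice of $i$ within its burst, and on the choice of $w_n$ or $w'_n$.
This proves item~2, and item~1 at $K'$-central positions.

If $i$ is not $K'$-central, then it is neither $A_{m+1}$ nor $B_m$.
The two labelled words are then identical, and item~1 holds at $i$ as well.
\end{proof}

\subsection{Non-Monotone Timestamps}\label{sec:data}

A \emph{data word} is defined like a timed word, except that the $t_i$ are natural numbers in an arbitrary order.
The pointwise semantics applies unchanged.
A counting argument extends the separation of one and two clocks in~\cite{CFGQ14} to every level.

\begin{prop}\label{prop:data}
Over data words, $\TPTL_{k+1}$ is strictly more expressive than $\TPTL_k$ for every $k\ge1$.
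\end{prop}

\begin{proof}
Let $r=k+1$ and
\[\varphi=\X\,x_1.\X\,x_2.\cdots\X\,x_r.\F\Big(b\wedge\X\big(x_1=0\wedge\X(x_2=0\wedge\cdots\wedge\X(x_r=0)\cdots)\big)\Big).\]
For $d\in\{1,\dots,n\}^r$, let $u_d=(a,0)(a,d_1)\cdots(a,d_r)$.
For a non-empty set $S\subseteq\{1,\dots,n\}^r$, let $v_S$ be a concatenation of the words $(b,0)(a,s_1)\cdots(a,s_r)$ for $s\in S$.
Then $u_dv_S\models\varphi$ if and only if $d\in S$.

Suppose that $\varphi$ is equivalent to a future formula $\psi$ with $k$ clocks and $m$ subformulas.
The \emph{profile} of $S$ is the set of pairs of a subformula and a valuation in $\{0,\dots,n\}^k$ that are true at the first position of $v_S$.
The formula $\alpha\U\beta$ holds at a position if and only if $\beta\vee(\alpha\wedge(\alpha\U\beta))$ holds at the next one.
By backward induction along $u_d$, the truth of $\psi$ on $u_dv_S$ therefore depends only on $d$ and on the profile of $S$.

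There are at most $2^{m(n+1)^k}$ profiles, and there are $2^{n^{k+1}}-1$ sets $S$.
For large $n$, two distinct sets have the same profile.
Any $d$ in their symmetric difference gives a contradiction.
\end{proof}

\subsection{Cost of the Translation}\label{sec:cost}

Our translation is non-elementary, and this cannot be avoided even if one only wants to eliminate Since.
On infinite words with $t_i=i$, an $\FO[<]$ sentence translates into $\TPTL^{\mathsf S}$ in elementary time, with one clock per variable.
Satisfiability is non-elementary for $\FO[<]$~\cite{Stockmeyer74}, whereas it is in EXPSPACE for future TPTL over integer timestamps~\cite{AH94}.
As the condition $t_i=i$ is expressed by $\Gr\,x.\X(x=1)$, no translation from $\TPTL^{\mathsf S}$ to $\TPTL$ runs in elementary time.

\section{Conclusion and Perspectives}\label{sec:concl}

We proved that future TPTL with two clocks is expressively complete for the first-order logic of order and metric, over finite and time-divergent timed words.
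Past modalities and further clocks therefore do not enlarge the class of definable languages.
Over strict words, neither does the continuous semantics, in which one clock already suffices.
In the pointwise semantics the second clock is necessary, and the collapse fails without the monotonicity of time.

\paragraph{Future work}
We did not treat infinite words with bounded timestamps, where a cell may contain infinitely many events.
We also do not know how much succinctness is lost when a future formula with $k$ clocks is rewritten with two, since the lower bound of Section~\ref{sec:cost} concerns only the elimination of Since.
Finally, it would be interesting to know whether the clock hierarchy also collapses in the fragments of TPTL that restrict the guards in order to regain decidability, because our construction relies on equality tests.

\end{document}
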